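\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FC}{\mathcal{C}^\dagger}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\title{Isomorphisms of fine curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every isomorphism between connected fine curve graphs is induced by a unique homeomorphism of the underlying surfaces. The surfaces may be nonorientable or of infinite type, the vertices may be the $C^r$ curves in any set of isotopy classes, and the edges may join curves that meet in at most $k$ points, for any $k \geq 0$. Connectedness is also necessary. This extends the theorem of Long--Margalit--Pham--Verberne--Yao on closed orientable surfaces of genus at least two, and it gives the exact list of surfaces for which the conclusion of their theorem fails.
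\end{abstract}

\maketitle

\section{Introduction}

The fine curve graph $\FC(S)$ of Bowden--Hensel--Webb \cite{BHW} records which essential simple closed curves in a surface $S$ are disjoint. Long--Margalit--Pham--Verberne--Yao \cite[Theorem 1.1]{LMPVY} proved that $\Aut \FC(S)$ is naturally isomorphic to $\Homeo(S)$ when $S$ is closed and orientable of genus at least two. Their theorem has since been carried over to several other surfaces and several other graphs. We show that a single hypothesis, connectedness of the graph, is necessary and sufficient for rigidity in a much larger class.

Surfaces in this paper are connected, second countable, smooth, and without boundary. They need not be orientable or of finite type. Fix $r \in \{0,1,\dots,\infty\}$. A \emph{curve} is a $C^r$ embedded circle, regarded as a subset of the surface. An \emph{isotopy} is a continuous path of $C^r$ diffeomorphisms (homeomorphisms if $r=0$) that starts at the identity and is supported in a compact set. A \emph{family of curves} is a nonempty set $\F$ of curves that is invariant under isotopies, that is, a union of isotopy classes. Inessential, peripheral, and one-sided curves are all allowed. For an integer $k \geq 0$, let $\FC_k(\F)$ be the graph with vertex set $\F$ in which $a$ and $b$ are adjacent when $|a \cap b| \leq k$.

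\begin{theorem}
\label{thm:main}
Let $\F$ and $\F'$ be families of curves, of any regularities, in surfaces $S$ and $S'$, and let $k,k' \geq 0$.
\begin{enumerate}
\item If $\FC_k(\F)$ is connected, then every isomorphism $\FC_k(\F) \to \FC_{k'}(\F')$ is induced by a unique homeomorphism $S \to S'$. If there is such an isomorphism, then $k=k'$.
\item If $\FC_k(\F)$ is disconnected, then it has an automorphism that is not induced by a homeomorphism.
\end{enumerate}
\end{theorem}

Thus, in the connected case, $\Aut \FC_k(\F)$ is the group of homeomorphisms $g$ of $S$ with $g(\F)=\F$. Booth \cite{Booth} asked for a fine version of Ivanov's metaconjecture that covers topological and differentiable curves at once, and Theorem~\ref{thm:main} is such a statement. In contrast with the theorem of Brendle--Margalit \cite{BM} for mapping class groups, it has no condition on the size of the surface or of the curves. It applies even to a single isotopy class of two-sided curves.

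We now specialize to the standard graphs. A curve is \emph{essential} if it does not bound a disk, a once-punctured disk, or a M\"obius band. Let $\FC_k(S)$ be the graph given by all essential topological curves in $S$, so that $\FC_0(S) = \FC(S)$. We write $S_{g,n}$ and $N_{g,n}$ for the orientable and nonorientable surfaces of genus $g$ with $n$ punctures.

\begin{corollary}
\label{cor:list}
Let $S$ be any surface and let $k \geq 0$. The natural map
\[
\Homeo(S) \to \Aut \FC_k(S)
\]
is an isomorphism if and only if none of the following holds:
\begin{enumerate}
\item $S = S_{0,n}$ with $n \leq 3$, so that the graph is empty;
\item $k=0$ and $S$ is one of $S_{0,4}$, $S_{1,0}$, $S_{1,1}$, $N_{1,0}$, $N_{1,1}$, $N_{1,2}$, $N_{2,0}$, $N_{2,1}$;
\item $k=1$ and $S = S_{0,4}$.
\end{enumerate}
Outside of these cases, the graph $\FC_k(S)$ determines both $S$ and $k$.
\end{corollary}

A surface with boundary has the same graph as its interior, and so it is covered by passing to the interior. For disjointness graphs our argument also works in all dimensions. A \emph{hypersurface} is a closed, connected $C^r$ submanifold of codimension one. When $r=0$ we require it to be locally flat, and the ambient manifold need not be smooth. Families of hypersurfaces and their graphs are defined as above.

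\begin{theorem}
\label{thm:hyp}
Let $\F$ and $\F'$ be families of hypersurfaces in connected manifolds $M$ and $M'$ of dimension at least two and without boundary. If $\FC_0(\F)$ is connected, then every isomorphism $\FC_0(\F) \to \FC_0(\F')$ is induced by a unique homeomorphism $M \to M'$.
\end{theorem}

\p{Prior results} The model for all of these statements is Ivanov's theorem on the classical curve graph \cite{Ivanov}. Farb--Margalit treated the graph of all topological curves, inessential ones included, and more generally the graph of all locally flat spheres of codimension one; see \cite[Theorem 1.2]{LMPVY} and the discussion there.

The theorem of \cite{LMPVY} was extended to closed nonorientable surfaces of genus at least four by Kimura--Kuno \cite{KK}, and to spheres with at least seven punctures by Shapiro--Wadhwa--Wang--Zhang \cite{SWWZ}. Booth \cite{Booth} proved the version for differentiable curves on closed orientable surfaces of genus at least two. Booth--Minahan--Shapiro \cite{BMS} proved the case $k=1$ for closed orientable surfaces of positive genus. All of these results are special cases of Theorems~\ref{thm:main} and~\ref{thm:hyp}.

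Three related theorems concern graphs outside our class. Le~Roux--Wolff \cite{LRW} consider nonseparating curves in an arbitrary nonplanar surface, joined when they are disjoint or cross exactly once. Shapiro \cite{Shapiro} joins curves whose intersection is finite. Booth--Nolte--Verberne \cite{BNV} use quasicircles as vertices.

The graphs $\FC_k(S)$ are studied in \cite{Shapiro}, and subgraphs of $\FC(S)$ given by sets of isotopy classes are studied by Dickmann--Shapiro \cite{DS}. To our knowledge, the automorphism groups were not known for any $k \geq 2$, nor for these subgraphs in general. The same is true of $\FC(S)$ itself for punctured surfaces of positive genus, for surfaces of infinite type, and for $S_{0,5}$, $S_{0,6}$, and $N_{3,0}$.

Our results concern isomorphisms only. We do not settle the problem, raised in \cite{LRW}, of finding a fine counterpart to the quasi-isometric rigidity theorem of Rafi--Schleimer \cite{RS}.

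\p{Outline of the proof of Theorem~\ref{thm:main}} The proof in \cite{LMPVY} encodes inessential curves by bigons and then appeals to the theorem of Farb--Margalit. Recognizing bigons requires a supply of auxiliary curves, which a general family lacks. We instead locate points directly, and we do not use any of the rigidity theorems above.

Let $\varphi$ be an isomorphism and let $x$ be a point on a vertex $a$. We perturb $a$ in smaller and smaller neighborhoods of $x$ and record where $\varphi(a)$ moves. We show that this happens at exactly one point $f_a(x)$. We then show that, for $x \neq z$, any two values $f_a(x)$ and $f_b(z)$ can be computed on a single curve, and so they are distinct. The same fact for $\varphi^{-1}$ says that $f_a(x)$ does not depend on $a$. The resulting bijection of surfaces is the desired homeomorphism.

Several ingredients come from earlier work. Shrinking sequences of curves were used by Farb--Margalit, and the detection of complementary components by links is from \cite[Section 2.1]{LMPVY}. The covering argument in Lemma~\ref{lem:chain} is that of \cite[Section 3]{BHW} and \cite[Proposition 3.1]{LMPVY}. The plan of first building a bijection from curves that meet at a point, and proving continuity afterwards, is that of Le~Roux--Wolff \cite{LRW}.

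\p{The disconnected case} By Lemma~\ref{lem:components}, each component of $\FC_k(\F)$ that contains an edge is the graph of a family. So Theorem~\ref{thm:main} describes all isomorphisms in this case too: they match up the components, and on each component with an edge they are induced by a homeomorphism. For example, $\Aut \FC(S_{1,0})$ is the unrestricted wreath product of the stabilizer in $\Homeo(S_{1,0})$ of one essential isotopy class with the symmetric group on the set of such classes.

\p{Outline of the paper} Section~\ref{sec:moves} collects the ways in which we move curves. In Section~\ref{sec:points} we construct the maps $f_a$, and in Section~\ref{sec:pointed} we prove the transitivity statement needed to compare them. Theorem~\ref{thm:main} and Corollary~\ref{cor:list} are proved in Section~\ref{sec:pf}, and Theorem~\ref{thm:hyp} in Section~\ref{sec:hyp}.

\section{Moving curves}
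\label{sec:moves}

In this section we fix a graph $\FC_k(\F)$, not necessarily connected. The main statement is Lemma~\ref{lem:chain}, which replaces an isotopy supported away from a point by a chain of curves through that point.

\p{Perturbations} For an open set $U \subseteq S$, let $G(U)$ be the group of endpoints of isotopies supported in compact subsets of $U$. A \emph{perturbation of $a$ in $U$} is a curve $ha$ with $h \in G(U)$. Perturbations of vertices are vertices.

A \emph{flat chart} for $a$ at $x \in a$ is an open neighborhood $D$ of $x$ with a $C^r$ identification $D \cong \R^2$ taking $x$ to the origin and $a \cap D$ to the horizontal axis. There are arbitrarily small flat charts at every point of $a$. For $r=0$, this fact and the existence of tubular neighborhoods follow from the Schoenflies theorem; see \cite{Epstein}. Each component of $S \setminus a$ has frontier $a$, and there is only one component if $a$ is one-sided.

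We use the following elementary moves.
\begin{enumerate}[label=(M\arabic*)]
\item If $U$ is open and connected, then $G(U)$ acts transitively on $m$-tuples of distinct points of $U$, for every $m$. In particular, if $a$ meets $U$, then every finite subset of $U$ lies on a perturbation of $a$ in $U$.
\item Let $D$ be a flat chart for $a$ at $x$. Every line segment in $D$ lies on a perturbation of $a$ in $D$. Also, for every $z \in a \cap D$ there is an $h \in G(D)$ with $ha=a$ and $h(x)=z$. We call such an $h$ a \emph{slide}.
\item Let $V$ be a component of $S \setminus a$, and let $X \subseteq a$ be finite, and nonempty if $a$ is one-sided. Then there is a curve $b$ isotopic to $a$ with $a \cap b = X$ and $b \setminus X \subseteq V$.
\item If a vertex $a$ has a neighbor, then for each component $V$ of $S \setminus a$ it has a neighbor contained in $V \cup a$.
\end{enumerate}
For (M3), regard a tubular neighborhood of $a$ as a line bundle and take the graph of a section with zero set $X$. The section points into $V$ in the two-sided case, and it changes sign at one point of $X$ in the one-sided case. Statement (M4) follows from (M3) unless $k=0$ and $a$ is one-sided, and then any neighbor will do.

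\p{Touching} We say that $b$ \emph{touches} $a$ at $x$ if $a \cap b = \{x\}$ and, for every open neighborhood $B$ of $x$, there is an $h \in G(B)$ with $ha \cap b = \emptyset$. This relation is symmetric, as we see by applying $h^{-1}$.

\begin{lemma}
\label{lem:touch}
Let $T \subseteq S$ be open and let $x \in a \cap T$. Let $s$ be a vertex lying in a component $C$ of $T \setminus a$ whose closure contains $x$. Then there are a flat chart $D \subseteq T$ and an element $h$ of the group generated by $G(C)$ and $G(D)$ so that $hs$ touches $a$ at $x$. In particular, $hs \subseteq T$.
\end{lemma}

\begin{proof}
Choose a flat chart $D \subseteq T$ for $a$ at $x$ whose open upper half-plane lies in $C$. By (M1) we may assume that $s$ meets this half-plane. Let $\beta \geq 0$ be a compactly supported smooth function on $\R$ whose graph meets $s$. After scaling $\beta$, we may assume that the graph of $\lambda\beta$ misses $s$ for $0 \leq \lambda < 1$. Let $p=(u,\beta(u))$ be a point of $s$ on the graph of $\beta$, so that $\beta(u)>0$.

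Let $\gamma : \R \to [0,1]$ be smooth and equal to $1$ only at $u$. The graph of $\beta\gamma$ defines a perturbation $h_1a$ of $a$ in $D$ that meets $s$ only at $p$. Lowering this graph slightly near $p$ makes it disjoint from $s$, and so $s$ touches $h_1a$ at $p$. Hence $h_1^{-1}s$ touches $a$ at a point of $D$. A slide moves that point to $x$.
\end{proof}

\p{Contact pairs} Two vertices $a$ and $b$ form a \emph{contact pair at $x$} if either $k=0$ and they touch at $x$, or $k \geq 1$ and $a \cap b = \{x\}$.

\begin{lemma}
\label{lem:chain}
Let $a$ be a vertex that has a neighbor, and let $x \in a$. Then $a$ belongs to a contact pair at $x$. Moreover, for each $h \in G(S \setminus \{x\})$ there are vertices $a=a_0,\dots,a_m=ha$ so that each $\{a_{i-1},a_i\}$ is a contact pair at $x$.
\end{lemma}

\begin{proof}
A vertex $s$ forming a contact pair with $a$ at $x$ is given by Lemma~\ref{lem:touch} with $T=S$ if $k=0$, and by (M3) if $k \geq 1$.

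Let $(h_t)$ be an isotopy ending at $h$ and supported in a compact set $K$ that misses $x$. Fix $t$. For all $\tau$ near $t$, the compact sets $h_\tau(a \cap K)$ and $h_t(s \cap K)$ are disjoint. Outside $K$, the curves $h_\tau a$ and $h_t s$ agree with $a$ and $s$. So $h_ts$ forms a contact pair at $x$ with $h_\tau a$ for all $\tau$ in an open interval about $t$. Finitely many of these intervals cover $[0,1]$, and this gives the chain.
\end{proof}

\p{Components} The next lemma is used only for Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:list}. Its proof uses the fragmentation lemma: every element of $G(S)$ is a product of elements of groups $G(D)$, where the $D$ are open disks \cite{Banyaga,EK}.

\begin{lemma}
\label{lem:components}
If a vertex $a$ has a neighbor, then all curves isotopic to $a$ lie in the same component of $\FC_k(\F)$.
\end{lemma}

\begin{proof}
Suppose that some vertex $b$ is disjoint from $a$, and let $(h_t)$ be an isotopy. Then $h_tb$ is disjoint from $h_\tau a$ for $\tau$ near $t$, and so the component of $h_\tau a$ is a locally constant function of $\tau$.

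Otherwise $k \geq 1$, and $a$ is one-sided by (M3). By fragmentation it is enough to connect $a$ to $ha$ when $h \in G(D)$ and $D$ is a disk. Since $a$ is one-sided, it contains a point $x \notin D$. The chain given by Lemma~\ref{lem:chain} is a path in the graph.
\end{proof}

\section{Characterizations of points on a curve}
\label{sec:points}

Throughout this section, $\varphi : \FC_k(\F) \to \FC_{k'}(\F')$ is an isomorphism of connected graphs. In particular, every vertex has a neighbor. We write $a'$ for $\varphi(a)$, so that each element of $\F'$ is $a'$ for a unique $a \in \F$. For all $a$ and $b$, equal or not, we have
\[
|a \cap b| \leq k \iff |a' \cap b'| \leq k'.
\]
We use the notation $G(U)$ in both surfaces, and all neighborhoods are open. Our aim is the following statement.

\begin{proposition}
\label{prop:points}
There are bijections $f_a : a \to a'$, one for each $a \in \F$, with the following properties.
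\begin{enumerate}
\item The bijections associated to $\varphi^{-1}$ are the $f_a^{-1}$.
\item If $a$ and $b$ form a contact pair at $x$, then $f_a(x)=f_b(x)$.
\item If $a$ and $b$ are adjacent and $x \in a \cap b$, then $f_a(x)=f_b(x)$.
\end{enumerate}
\end{proposition}

\p{Traces} Let $x \in a$. The \emph{trace} $Z_a(x)$ is the set of $y \in a'$ with the following property: for all neighborhoods $B$ of $x$ and $E$ of $y$, there is an $h \in G(B)$ so that $(ha)'$ misses some point of $a' \cap E$. For $y \in a'$ we define $Z_{a'}(y) \subseteq a$ in the same way, using $\varphi^{-1}$.

Traces are nonempty. Indeed, $Z_a(x)$ is the intersection over all $B$ of the closures of the sets
\[
\bigcup_{h \in G(B)} a' \setminus (ha)'.
\]
These subsets of the compact set $a'$ decrease with $B$. They are nonempty because $ha \neq a$ for some $h \in G(B)$, and no curve properly contains another.

We will show that each trace is a single point. We treat graphs with intersecting neighbors in Section~\ref{sec:positive} and disjointness graphs in Section~\ref{sec:zero}. The proposition is deduced in Section~\ref{sec:finish}.

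\subsection{Intersecting neighbors}
\label{sec:positive}

We first show that $\varphi$ takes small perturbations of $a$ to curves that stay near $a'$.

\begin{lemma}
\label{lem:near}
Suppose that $k \geq 1$. Let $x \in a$ and $y \in S' \setminus a'$. There are neighborhoods $B$ of $x$ and $E$ of $y$ so that $(ha)'$ is disjoint from $E$ for all $h \in G(B)$.
\end{lemma}

\begin{proof}
For $p \in a$, a \emph{$p$-sequence} is a sequence $(e_n)$, where $e_n$ is a perturbation of $a$ in a neighborhood $B_n$ of $p$ and the $B_n$ shrink to $p$. For a neighbor $b$ of $a$, we observe that
\begin{equation}
\label{eq:seq}
p \in b \iff \text{some $p$-sequence has $|b \cap e_n| > k$ for infinitely many $n$.}
\end{equation}
The forward implication follows from (M1). For the converse, if $p \notin b$ then $b \cap e_n = b \cap a$ for large $n$.

Let $U$ be the component of $S' \setminus a'$ containing $y$. Call $p \in a$ \emph{bad} if, for some $p$-sequence $(e_n)$, the curves $e_n'$ accumulate at a point of $U$. Call it \emph{good} otherwise. If the lemma fails, then $x$ is bad. Assume this, and choose a set $P$ of $k+1$ points of $a$ with $x \in P$. We will reach a contradiction by finding a neighbor of $a$ that contains $P$.

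\medskip
\noindent \emph{Step 1.} We find a neighbor $b$ of $a$ that contains the good points of $P$ and for which $b'$ meets $U$.

By (M4) there is a neighbor $c'$ of $a'$ contained in $U \cup a'$. Let $V$ be a component of $S \setminus a$ that meets $c$. At most $k$ points of $P$ are good, so (M3) gives a neighbor of $a$ that contains them and meets $V$. By (M1), some perturbation $b$ of this neighbor in $V$ has $|b \cap c| > k$. Then $|b' \cap c'| > k'$, whereas $|a' \cap c'| \leq k'$. Hence $b'$ meets $U$.

\medskip
\noindent \emph{Step 2.} We find a perturbation $d'$ of $b'$ in $U$ and, for each bad $p \in P$, a $p$-sequence $(e_n^p)$ with $|d' \cap (e_n^p)'| > k'$ for all $n$.

For each bad $p \in P$, choose a $p$-sequence whose images contain points converging to some $y_p \in U$. For large $n$ the curve $e_n^p$ shares an arc with $a$, so $(e_n^p)'$ meets $a'$ and is not contained in $U$. Being connected, it meets any given small circle about $y_p$ once $n$ is large. Using $k'+1$ disjoint circles and passing to a subsequence, we obtain $k'+1$ points of $U$, each of which is the limit of a sequence of points $q_n \in (e_n^p)'$. We do this for one $p$ at a time, with circles that avoid the points already obtained. The result is a finite set $Y \subseteq U$ made up of disjoint groups of $k'+1$ points, one group for each bad $p \in P$.

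By (M1), some perturbation of $b'$ in $U$ contains $Y$. Take pairwise disjoint flat charts in $U$ for this curve at the points of $Y$, and take a square centered at the origin of each chart. If a square belongs to $p$, then $(e_n^p)'$ meets its boundary for all large $n$. After passing to subsequences, we may select one side of each square belonging to $p$ that meets $(e_n^p)'$ for all $n$. By (M2), a further perturbation in the charts contains all of the selected sides. This is the required curve $d'$.

\medskip
\noindent \emph{Step 3.} We show that $d$ is a neighbor of $a$ containing $P$.

Since $d' \cap a' = b' \cap a'$, the vertex $d$ is a neighbor of $a$. It contains the bad points of $P$ by Step~2 and \eqref{eq:seq}. Let $p \in P$ be good. Since $p \in b$, there is a $p$-sequence with $|b' \cap e_n'| > k'$ for infinitely many $n$. The curves $b'$ and $d'$ agree outside a compact subset of $U$, and $e_n'$ misses this subset for large $n$ because $p$ is good. So $d' \cap e_n' = b' \cap e_n'$ for large $n$, and $p \in d$ by \eqref{eq:seq}. This is the desired contradiction.
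\end{proof}

\begin{lemma}
\label{lem:positive}
Suppose that $k' \geq 1$. Let $x \in a$, let $y \in Z_a(x)$, and let $s$ be a neighbor of $a$. If $y \in s'$, then $x \in s$.
\end{lemma}

\begin{proof}
Suppose that $x \notin s$. We apply Lemma~\ref{lem:near} to $\varphi^{-1}$ and the curve $s'$. This gives neighborhoods $E$ of $y$ and $B$ of $x$ so that $t$ is disjoint from $B$ whenever $t'$ is a perturbation of $s'$ in $E$. We may take $E$ to be a flat chart for $a'$ at $y$. Since $y \in Z_a(x)$, there are a perturbation $e$ of $a$ in $B$ and a point $z \in a' \cap E$ that is not on $e'$.

If $t'$ is any perturbation of $s'$ in $E$, then $t \cap e = t \cap a$. Therefore $t'$ is adjacent to $e'$ if and only if it is adjacent to $a'$.

Let $t_1'$ be the image of $s'$ under a slide along $a'$ in $E$ that takes $y$ to $z$. Then $t_1'$ is adjacent to $a'$, and hence to $e'$. By (M1) we may perturb $t_1'$ in a connected neighborhood of $z$ in $E \setminus e'$ to obtain a curve $t_2'$ that contains $k'+1$ points of $a'$. Then $t_2'$ is adjacent to $e'$ but not to $a'$, a contradiction.
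\end{proof}

\subsection{Disjointness}
\label{sec:zero}

In this subsection we assume that $k=k'=0$. No neighbor of $a$ passes through a point of $a$, and so we approach these points through open sets.

\p{Cells} A \emph{cell} is a component of the complement of a finite union of vertices that itself contains a vertex. By (M1), a cell is the union of the vertices that it contains.

\begin{lemma}
\label{lem:cells}
There is a bijection $T \mapsto T'$ from the cells in $S$ to the cells in $S'$ so that $s \subseteq T$ if and only if $s' \subseteq T'$. Moreover, if $s$ is a vertex and $x \notin s$, then some cell contains $s$ and is disjoint from a neighborhood of $x$.
\end{lemma}

\begin{proof}
Let $A$ be a finite set of vertices. By (M1), two vertices in the link of $A$ lie in the same component of $S \setminus \bigcup A$ exactly when some vertex in the link of $A$ meets both of them. This condition is preserved by $\varphi$, and the first statement follows.

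For the second statement, let $V$ be the component of $S \setminus s$ containing $x$. By (M4) and (M1), some vertex in $V$ passes through $x$. Take a flat chart in $V$ for this vertex at $x$, and an open square $Q$ centered at $x$. By (M2), the boundary of $Q$ is covered by four vertices contained in $V$. The component of their complement that contains $s$ is a cell disjoint from $Q$.
\end{proof}

\p{Seeing a point} For a cell $T$ and a vertex $a$, let $W(T,a)$ be the union of the vertices contained in $T \setminus a$. By (M1) this is a union of components of $T \setminus a$. By Lemma~\ref{lem:cells},
\begin{equation}
\label{eq:view}
W(T,a) = W(T,e) \iff W(T',a') = W(T',e').
\end{equation}

We say that $T$ \emph{sees} $x \in a$ if some vertex contained in $T$ touches $a$ at $x$. This holds if and only if $x$ lies both in $T$ and in the closure of $W(T,a)$. Indeed, a vertex in $T$ that touches $a$ at $x$ can be pushed off $a$ in any neighborhood of $x$, and the result still meets that neighborhood. The converse is Lemma~\ref{lem:touch}.

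\begin{lemma}
\label{lem:zero}
Let $x \in a$, let $y \in Z_a(x)$, and let $T$ be a cell. If $T'$ sees $y \in a'$, then $T$ sees $x \in a$.
\end{lemma}

\begin{proof}
We begin with a claim: if $R$ is any cell for which $R'$ sees $y \in a'$, then for every neighborhood $B$ of $x$ there is an $h \in G(B)$ with $W(R,ha) \neq W(R,a)$.

Set $W = W(R',a')$, and let $E \subseteq R'$ be a flat chart for $a'$ at $y$. One of its open half-planes meets $W$ and so lies in $W$. Hence $a' \cap E$ lies in the closure of $W$. Since $y \in Z_a(x)$, there are an $h \in G(B)$ and a point $z \in a' \cap E$ that is not on $(ha)'$. Thus $W$ is not relatively closed in $R' \setminus (ha)'$, because it omits its limit point $z$. On the other hand $W(R',(ha)')$ is relatively closed in that set, being a union of its components. The claim now follows from \eqref{eq:view}.

Let $s' \subseteq T'$ be a vertex that touches $a'$ at $y$. If $x \notin s$, then Lemma~\ref{lem:cells} gives a cell $R \supseteq s$ that is disjoint from a neighborhood $B$ of $x$. The cell $R'$ contains $s'$, so it sees $y$. But $R \setminus ha = R \setminus a$ for all $h \in G(B)$, contrary to the claim. Therefore $x \in s \subseteq T$.

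If $T$ does not see $x$, then $x$ has a neighborhood $B \subseteq T$ that is disjoint from $W(T,a)$. Each $h \in G(B)$ preserves $T$, and so
\[
W(T,ha) = h\,W(T,a) = W(T,a).
\]
This contradicts the claim for $R=T$.
\end{proof}

\subsection{Finishing the construction}
\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
We first check that $k=0$ if and only if $k'=0$. Suppose that $k' \geq 1$, and take any $x \in a$ and $y \in Z_a(x)$. By (M3), some neighbor $s'$ of $a'$ contains $y$. By Lemma~\ref{lem:positive}, the adjacent vertices $a$ and $s$ meet at $x$, and so $k \geq 1$. The converse follows by symmetry.

Next we claim that if $y \in Z_a(x)$ and $z \in Z_{a'}(y)$, then $z=x$. By Lemma~\ref{lem:chain} there is a vertex $s$ that forms a contact pair with $a$ at $z$.

If $k \geq 1$, then Lemma~\ref{lem:positive} for $\varphi^{-1}$ gives $y \in s'$, and the same lemma for $\varphi$ gives $x \in s$. Hence $x=z$. If $k=0$ and $x \neq z$, then Lemma~\ref{lem:cells} gives a cell $T$ that contains $s$ but not $x$. This cell sees $z$. Applying Lemma~\ref{lem:zero} to $\varphi^{-1}$ and then to $\varphi$, we find that $T'$ sees $y$ and that $T$ sees $x$. This is impossible, and the claim is proved.

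Since traces are nonempty, the claim shows that $Z_{a'}(y) = \{x\}$ whenever $y \in Z_a(x)$. The claim for $\varphi^{-1}$ then shows that $Z_a(x) = \{y\}$. So we may define $f_a$ by $Z_a(x) = \{f_a(x)\}$, and this is a bijection satisfying (1).

Suppose that $k=0$, so that (3) is vacuous. Let $b$ touch $a$ at $x$. In every neighborhood of $x$ there is a perturbation $ha$ that is disjoint from $b$, and then $(ha)'$ misses $a' \cap b'$. Thus the nonempty set $a' \cap b'$ is contained in $Z_a(x)$. By symmetry it is also contained in $Z_b(x)$, which proves (2).

Now suppose that $k \geq 1$. For adjacent vertices $a$ and $b$, Lemma~\ref{lem:positive} applied to $\varphi$ and $\varphi^{-1}$ gives
\begin{equation}
\label{eq:meet}
f_a(a \cap b) = a' \cap b' = f_b(a \cap b).
\end{equation}
This implies (2). For (3), let $x \in a \cap b$, and use \eqref{eq:meet} to write $f_a(x) = f_b(p)$ with $p \in a \cap b$. Suppose that $p \neq x$. Let $h$ be a slide along $a$ that moves $x$, supported in a flat chart containing no other point of $a \cap b$. Then $hb$ is a neighbor of $a$ that misses $x$. But (2) and Lemma~\ref{lem:chain} give
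\[
f_a(x) = f_b(p) = f_{hb}(p) \in (hb)'.
\]
This contradicts \eqref{eq:meet} for the pair $\{a,hb\}$. Hence $p=x$.
\end{proof}

\section{Transitivity on pointed curves}
\label{sec:pointed}

Let $\FC_k(\F)$ be connected. A \emph{pointed curve} is a pair $(a,x)$ with $x \in a \in \F$. Let $\sim$ be the equivalence relation generated by setting $(a,x) \sim (b,x)$ whenever $a$ and $b$ are adjacent or form a contact pair at $x$. Proposition~\ref{prop:points} says that $f_a(x)$ depends only on the class of $(a,x)$.

There can be many classes over a given point of $S$. The following proposition allows us to avoid classifying them.

\begin{proposition}
\label{prop:common}
Let $(a,x)$ and $(b,z)$ be pointed curves with $x \neq z$. There is a vertex $c$ through $x$ and $z$ with $(c,x) \sim (a,x)$ and $(c,z) \sim (b,z)$.
\end{proposition}

\begin{proof}
Let $X$ be the set of equivalence classes. The group $G(S)$ acts on $X$, compatibly with the projection $X \to S$. By Lemma~\ref{lem:chain},
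\begin{equation}
\label{eq:fix}
\text{$G(S \setminus \{w\})$ fixes every class over $w$.}
\end{equation}
Let $H$ be the group generated by the groups $G(S \setminus \{w\})$ for $w \in S$. It contains $G(U)$ for each proper open subset $U$ of $S$.

\medskip
\noindent \emph{Step 1.} We show that $H$ acts transitively on $X$.

Products of slides act transitively on the points of a vertex $c$. So all classes of the form $[c,p]$ lie in one orbit $O(c)$. Let $c$ and $d$ be adjacent. If they meet, then $O(c)=O(d)$ by the definition of $\sim$. If they are disjoint, then Lemma~\ref{lem:touch} with $T=S$ gives an $h \in H$ so that $hd$ touches $c$. In this case $O(c)=O(hd)=O(d)$. Since the graph is connected, there is only one orbit.

\medskip
\noindent \emph{Step 2.} Let $\xi$ be a class over a point $p$, and let $\zeta$ and $\zeta^*$ be classes that are not over $p$. We show that some element of $H$ fixes $\xi$ and takes $\zeta$ to $\zeta^*$.

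By Step~1 there are classes $\zeta=\zeta_0,\dots,\zeta_m=\zeta^*$ with $\zeta_i = h_i\zeta_{i-1}$ and $h_i \in G(S \setminus \{w_i\})$. Say that $\zeta_i$ lies over $z_i$. We may assume that consecutive classes are distinct, and then $w_i \notin \{z_{i-1},z_i\}$ by \eqref{eq:fix}.

By (M1), some element of $G(S \setminus \{z_0,z_m\})$ moves $p$ off the finite set $\{z_0,\dots,z_m\}$. This element fixes $\zeta$ and $\zeta^*$. Conjugating by it, we see that it suffices to treat the case where $p$ is different from every $z_i$.

Now choose $g_i \in G(S \setminus \{z_{i-1},z_i\})$ with $g_i(p)=w_i$. By \eqref{eq:fix}, the element $g_i^{-1}h_ig_i$ fixes $\xi$ and takes $\zeta_{i-1}$ to $\zeta_i$. The product of these elements is as required.

\medskip
The two steps show that $H$ acts transitively on ordered pairs of classes lying over distinct points. One such pair is $([c_0,p],[c_0,q])$, where $p$ and $q$ are distinct points on a vertex $c_0$. If $h \in H$ takes this pair to $([a,x],[b,z])$, then $c=hc_0$ is the desired vertex.
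\end{proof}

\section{Isomorphisms of fine curve graphs}
\label{sec:pf}

We now prove the results on surfaces stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any family and any distinct points $x$ and $z$, it follows from (M1) that infinitely many members of the family contain $x$ and miss $z$. So a homeomorphism is determined by its action on the family, and even by its action on all but finitely many members. This gives uniqueness.

Let $\varphi$ be an isomorphism as in (1), with the bijections $f_a$ of Proposition~\ref{prop:points}.

\medskip
\noindent \emph{Step 1.} We construct a bijection $g : S \to S'$ that induces $\varphi$.

Let $(a,x)$ and $(b,z)$ be pointed curves with $x \neq z$. If $c$ is as in Proposition~\ref{prop:common}, then
\[
f_a(x) = f_c(x) \neq f_c(z) = f_b(z).
\]
The same argument applies to $\varphi^{-1}$, whose bijections are the $f_a^{-1}$. Therefore, for any two pointed curves, $f_a(x)=f_b(z)$ if and only if $x=z$. Every point of each surface lies on a vertex. So the $f_a$ fit together into a bijection $g : S \to S'$ with $g(a)=\varphi(a)$ for all $a \in \F$.

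In particular, $\varphi$ preserves the cardinalities of intersections. If $k \neq k'$, then (M3) gives two vertices that meet in exactly $\max\{k,k'\}$ points. They are adjacent in exactly one of the two graphs, which is absurd. Thus $k=k'$.

\medskip
\noindent \emph{Step 2.} We show that $g$ is a homeomorphism.

Let $I$ be a closed subset of a vertex $a$. For each $p \in a \setminus I$, some perturbation of $a$ near $p$ contains $I$ and misses $p$. Hence $I$ is an intersection of vertices, and so $g(I)$ is closed. It follows that $g^{-1} : \varphi(a) \to a$ is a continuous bijection of compact Hausdorff spaces. Thus $g$ and $g^{-1}$ are continuous on every vertex.

Let $Q$ be an open square in a flat chart for a vertex. Such squares form a basis for the topology of $S$. By (M2), each side of $Q$ lies on a vertex, and so $g(\partial Q)$ is compact. Let $U$ be a component of $S' \setminus g(\partial Q)$. Any two points of $U$ are joined in $U$ by a finite chain of segments in flat charts, and each of these segments lies on a vertex by (M2). Hence $g^{-1}(U)$ is connected. It misses $\partial Q$, so it is contained in $Q$ or disjoint from $Q$.

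We conclude that $g(Q)$ is a union of components of the open set $S' \setminus g(\partial Q)$, and so it is open. Thus $g$ is an open map. By symmetry so is $g^{-1}$, and (1) is proved.

\medskip
\noindent \emph{Step 3.} We prove (2).

If the graph has no edges, then a transposition of two vertices is an automorphism. By the first paragraph, it is not induced by a homeomorphism. Otherwise, let $\F_0$ be the vertex set of a component that contains an edge. By Lemma~\ref{lem:components}, both $\F_0$ and $\F \setminus \F_0$ are families. Choose a nontrivial $h \in G(S)$, and consider the automorphism given by $h$ on $\F_0$ and by the identity on $\F \setminus \F_0$. A homeomorphism inducing it would be equal both to $h$ and to the identity.
\end{proof}

\p{Pants decompositions} For the corollary we use the theorem of Hatcher--Thurston \cite{HT} and its extension to nonorientable surfaces by Papadopoulos--Penner \cite{PP}. It states that any two pants decompositions of a surface of finite type are related by isotopy and finitely many elementary moves. Each move takes place in a copy of $S_{0,4}$, $S_{1,1}$, $N_{1,2}$, or $N_{2,1}$ cut out by the unchanged curves. The new curves meet the removed ones twice in the first case and once in the other three.

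\begin{proof}[Proof of Corollary~\ref{cor:list}]
The graph is empty exactly in case (1). By Theorem~\ref{thm:main}, it remains to show that cases (2) and (3) are the only disconnected ones. By Lemma~\ref{lem:components}, the graph is connected as soon as it has an edge and any two isotopy classes are joined by a chain of classes in which consecutive ones have adjacent representatives.

Suppose that $S$ has finite type and $\chi(S)<0$, with $S \neq S_{0,3}$. Every essential curve belongs to a pants decomposition. If $S$ is none of $S_{0,4}$, $S_{1,1}$, $N_{1,2}$, $N_{2,1}$, then every elementary move leaves some curve unchanged, and so $\FC_k(S)$ is connected for all $k$. The description of the moves also shows that $\FC_k(S_{0,4})$ is connected for $k \geq 2$, and that the graphs of the other three surfaces are connected for $k \geq 1$.

If $S$ has infinite type, then any two essential curves lie in a compact, connected subsurface $\Sigma$ with incompressible boundary and $\chi(\Sigma) \leq -3$. We may take both curves to be essential in the interior of $\Sigma$. Essential curves in this interior are essential in $S$, and so the previous paragraph shows that $\FC_k(S)$ is connected for all $k$.

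The remaining surfaces are $S_{1,0}$, $N_{1,0}$, $N_{1,1}$, and $N_{2,0}$, and their graphs are connected for $k \geq 1$. For the torus this is the connectedness of the Farey graph. Each of $N_{1,0}$ and $N_{1,1}$ has one essential class, which contains an edge by (M3). The Klein bottle has two one-sided classes and one essential two-sided class, and the latter meets each of the former once.

Finally, the graphs in (2) and (3) are disconnected. Nonisotopic essential curves meet at least once in $S_{1,0}$ and $S_{1,1}$, and at least twice in $S_{0,4}$. In $N_{1,n}$ with $n \leq 2$, all essential curves are one-sided and any two of them meet. In $N_{2,0}$ and $N_{2,1}$, the complement of a two-sided nonseparating curve is an annulus or a pair of pants. The only essential curves disjoint from such a curve are therefore isotopic to it, and so it lies in a different component from the one-sided curves.
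\end{proof}

\section{Hypersurfaces}
\label{sec:hyp}

For $k=k'=0$, the proof of Theorem~\ref{thm:main}(1) uses only Lemmas~\ref{lem:touch}, \ref{lem:chain}, \ref{lem:cells}, and~\ref{lem:zero}, Propositions~\ref{prop:points} and~\ref{prop:common}, and Steps 1 and 2 of Section~\ref{sec:pf}. Among the moves, it uses only (M1), (M2), and (M4). We check that these carry over to higher dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
In a manifold of dimension $n \geq 2$, a flat chart is a chart $D \cong \R^n$ in which the hypersurface is $\R^{n-1} \times \{0\}$. Such charts exist by the definition of a hypersurface. We replace half-planes by half-spaces, squares by cubes, and their four sides by the $2n$ faces. In Lemma~\ref{lem:touch}, the functions $\beta$ and $\gamma$ are defined on $\R^{n-1}$.

Statement (M1) holds in every connected manifold of dimension at least two, and such a manifold stays connected after finitely many points are removed. Statement (M2) holds for line segments and for faces of cubes, since each lies in an affine hyperplane.

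As a hypersurface $a$ is connected, slides generate a group that is transitive on $a$, and every component of $M \setminus a$ has frontier $a$. If $M \setminus a$ is connected, then (M4) is immediate. Otherwise $a$ is two-sided and so has a bicollar, by Brown's theorem \cite{Brown} when $r=0$. Parallel copies of $a$ then give (M4). Finally, invariance of domain shows that no hypersurface properly contains another, and so traces are nonempty.

These are the only properties of curves and surfaces used in the arguments listed above, and none of those arguments compares the dimensions of the two manifolds. They therefore give a unique homeomorphism $M \to M'$ inducing the isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Banyaga} A. Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.

\bibitem{Booth} K. W. Booth, \emph{Automorphisms of smooth fine curve graphs}, arXiv:2410.21463.

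\bibitem{BMS} K. W. Booth, D. Minahan, and R. Shapiro, \emph{Automorphisms of the fine 1-curve graph}, arXiv:2309.16041.

\bibitem{BNV} K. W. Booth, A. Nolte, and Y. Verberne, \emph{Graphs of quasicircles and quasiconformal homeomorphisms}, arXiv:2601.09892.

\bibitem{BHW} J. Bowden, S. Hensel, and R. Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022).

\bibitem{BM} T. Brendle and D. Margalit, \emph{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. 32 (2019).

\bibitem{Brown} M. Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962).

\bibitem{DS} R. Dickmann and R. Shapiro, \emph{Large flats in large subgraphs of fine curve graphs}, arXiv:2604.25086.

\bibitem{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).

\bibitem{Epstein} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966).

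\bibitem{HT} A. Hatcher and W. Thurston, \emph{A presentation for the mapping class group of a closed orientable surface}, Topology 19 (1980). See also A. Hatcher, \emph{Pants decompositions of surfaces}, arXiv:math/9906084.

\bibitem{Ivanov} N. V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no. 14.

\bibitem{KK} M. Kimura and E. Kuno, \emph{Automorphisms of fine curve graphs for nonorientable surfaces}, Glasgow Math. J.

\bibitem{LRW} F. Le Roux and M. Wolff, \emph{Automorphisms of some variants of fine graphs}, arXiv:2210.05460.

\bibitem{LMPVY} A. Long, D. Margalit, A. Pham, Y. Verberne, and C. Yao, \emph{Automorphisms of the fine curve graph}, arXiv:2108.04872.

\bibitem{PP} A. Papadopoulos and R. C. Penner, \emph{Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces}, Asian J. Math. 20 (2016), arXiv:1309.0383.

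\bibitem{RS} K. Rafi and S. Schleimer, \emph{Curve complexes are rigid}, Duke Math. J. 158 (2011).

\bibitem{Shapiro} R. Shapiro, \emph{Hyperbolicity, topology, and combinatorics of fine curve graphs and variants}, arXiv:2501.18705.

\bibitem{SWWZ} R. Shapiro, R. Wadhwa, A. Wang, and Y. Zhang, \emph{Automorphisms of fine curve graphs of planar surfaces}, arXiv:2506.06142.

\end{thebibliography}

\end{document}
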